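\documentclass[11pt,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,array}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{remk}{Remark}
\newtheorem{problem}{Problem}

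\begin{document}

\title{Dominant elements and the solvable radical of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element $x$ of a finite group $G$ is dominant if every conjugacy class of $G$ contains an element $y$ such that $\la x,y\ra$ is solvable. Bhowal, Cameron, Nath and Sambale, and later Tong-Viet, asked for a classification of these elements. We give it for all elements of order prime to $6$ in all finite groups. Such an element is dominant if and only if it normalizes every component of $G$ modulo the solvable radical, and acts on each of them either trivially or as a field automorphism of order prime to the order of the Weyl group. The criterion fails at both primes $2$ and $3$. With no assumption on the order, we prove that dominant elements of simple groups have bounded order.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
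\tableofcontents

\section{Introduction}

By a theorem of Thompson \cite{Th}, every finite nonsolvable group has a nonsolvable subgroup generated by two elements. Later work has sharpened this in two directions. One can fix a single element and ask whether it lies in the solvable radical $R(G)$, or one can let a generator move within its conjugacy class. The following results are the closest to ours.

\smallskip
(i) Guralnick, Kunyavski\u\i, Plotkin and Shalev \cite{GKPS} prove that $x\in R(G)$ if and only if $\la x,y\ra$ is solvable for all $y\in G$.

\smallskip
(ii) When $x$ has prime order $p\ge5$, it is enough to let $y$ run over the conjugates of $x$. This is due to Guest \cite{Guest} and to Gordeev, Grunewald, Kunyavski\u\i\ and Plotkin \cite{GGKP}.

\smallskip
(iii) Dolfi, Guralnick, Herzog and Praeger \cite{DGHP} prove that $G$ is solvable as soon as any two of its conjugacy classes have representatives generating a solvable group.

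\smallskip
(iv) Fumagalli and Malle \cite{FM} show that a nilpotent subgroup $A$ of odd order is subnormal if every class contains an element $y$ such that $A$ is subnormal in $\la A,y\ra$.

\smallskip
(v) Tong-Viet \cite{TV} shows that an element $x$ of prime order $p\ge5$ lies in $R(G)$ if, for $y$ of prime power order prime to $p$, the solvability of $\la x,y\ra$ depends only on the class of $y$.

\smallskip
The two directions meet in the following notion. Call $x\in G$ \emph{dominant} if for every $y\in G$ there is $g\in G$ such that $\la x,y^g\ra$ is solvable. Equivalently, $x=1$ or the class of $x$ is joined to all other vertices of the solvable conjugacy class graph. Elements of $R(G)$ are dominant, and (i) suggests the converse. This is false: it is observed in \cite{BCNS} that the involutions of $\PSL_2(2^f)$ are dominant, and in \cite{TV} that so is an automorphism of order $5$ in $\PSL_2(32).5$. The classification of dominant elements is posed as a problem in \cite[Problem 2.3]{BCNS}, \cite[Problem 2.2]{CJNS} and \cite[Problem 1]{TV}. We solve it for elements of order prime to $6$.

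For a simple group $S$ of Lie type, let $W(S)$ be the Weyl group of the ambient algebraic group. Thus $W(S)=\Sym_n$ for both $\PSL_n(q)$ and $\PSU_n(q)$. An automorphism of a nonabelian simple group $S$ is \emph{admissible} if it is trivial, or if $S$ is of Lie type and it is a field automorphism of order prime to $|W(S)|$. Conjugates of standard field automorphisms count as field automorphisms.

\begin{theorem}\label{th:main}
Let $G$ be a finite group and let $x\in G$ have order prime to $6$. Then $x$ is dominant if and only if $x$ normalizes every component of $G/R(G)$ and induces an admissible automorphism on each of them.
\end{theorem}

For example, a field automorphism of order $5$ is dominant in $\PSL_4(32).5$ but not in $\PSL_5(32).5$, although $5$ divides the orders of both simple groups. The main step in the proof is the following dichotomy.

\begin{theorem}\label{th:simple}
Let $S$ be a finite nonabelian simple group and let $x\in\Aut(S)$ have order prime to $6$.

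\smallskip
{\rm(i)} If $x$ is not admissible, there is $y\in S$ such that $\la x,y^a\ra$ is nonsolvable for all $a\in\Aut(S)$.

\smallskip
{\rm(ii)} If $x$ is admissible, then for every $y\in\Aut(S)$ there is $g\in S$ such that $\la x,y^g\ra$ is solvable.
\end{theorem}

Our last theorem applies to elements of any order.

\begin{theorem}\label{th:bounded}
There is an absolute constant $c=2^a3^b$ with the following property. If $x$ is dominant in a finite group $G$ and $xR(G)$ lies in the socle of $G/R(G)$, then $x^c\in R(G)$. In particular, the order of a dominant element of a nonabelian simple group divides $c$.
\end{theorem}

\begin{remk}
The hypotheses cannot be dropped (see Remark \ref{rem:ex}).

\smallskip
(i) There are dominant elements of order $2$, and of order $3$, that lie in a simple group, and others that move components. We do not classify the dominant $\{2,3\}$-elements.

\smallskip
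(ii) Almost simple groups contain dominant $2$-elements of arbitrarily large order.

\smallskip
(iii) In contrast with \cite{DGHP,TV}, it is not enough to use elements $y$ of prime power order.
\end{remk}

Theorem \ref{th:main} yields a version of the theorem of \cite{GKPS} in which one element of each class suffices. It also shows that dominance passes from elements to subgroups.

\begin{corol}\label{cor:radical}
Let $x\in G$ have order prime to $6$. Then $x\in R(G)$ if and only if $x$ is dominant and $x\in\la x^G\ra'R(G)$. The last condition may be omitted if no composition factor of $G$ has a nontrivial admissible automorphism.
\end{corol}

\begin{corol}\label{cor:subgroup}
Let $X\le G$ have order prime to $6$. If every element of $X$ is dominant in $G$, then every conjugacy class of $G$ contains an element $y$ such that $\la X,y\ra$ is solvable.
\end{corol}

The proofs use the classification of finite simple groups. Small groups are handled with the orders and element orders given in \cite{Atlas}. Section \ref{s:inner} deals with inner-diagonal automorphisms and Section \ref{s:field} with field automorphisms, which completes the proof of Theorem \ref{th:simple}. Theorem \ref{th:main} and the corollaries are derived in Section \ref{s:main}. Section \ref{s:23} contains Theorem \ref{th:bounded} and the examples.

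\section{Solvable overgroups in simple groups}\label{s:inner}

Throughout, $S$ is a finite nonabelian simple group. We say that $x\in\Aut(S)$ is \emph{weakly dominant} if for every $y\in S$ there is $a\in\Aut(S)$ such that $\la x,y^a\ra$ is solvable. Powers of a weakly dominant element are weakly dominant. This section proves the following.

\begin{prop}\label{p:inner}
Let $x\in\Aut(S)$ have prime order $p\ge5$. If $x$ is inner, or inner-diagonal when $S$ is of Lie type, then $x$ is not weakly dominant.
\end{prop}

As in \cite{HKMP}, two prime divisors $r,s$ of $|S|$ are \emph{independent} if no solvable subgroup of $S$ has order divisible by $rs$. These are the non-edges of the graph of Abe and Iiyori \cite{AI}, which was studied further in \cite{AK}. If $x\in S$ and $p$ is independent of some prime, then $x$ is not weakly dominant. This settles many cases, but not all, and in the others we use the eigenvalues or the Jordan form of $x$. We begin with two standard observations.

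\begin{lem}\label{l:over}
Let $H$ be a solvable group with a nontrivial abelian Sylow $r$-subgroup $R$, and let $K=O_{r'}(H)$. Then $H=KN_H(R)$. Suppose that $R$ is cyclic, let $y\in R$ have order $r$, put $N=N_H(\la y\ra)$, and let $s\ne r$ be a prime.
\begin{itemize}
\item[(1)] If $y$ centralizes every $R$-invariant $s$-subgroup of $H$, then $N$ contains a Sylow $s$-subgroup of $H$.
\item[(2)] If $g\in H$ is an $s$-element and $k=|N:C_H(y)|$, then $g^k$ is conjugate into an $R$-invariant $s$-subgroup of $H$.
\end{itemize}
\end{lem}

\begin{proof}
By the Hall--Higman lemma, $KR/K$ is normal and self-centralizing in $H/K$, and the Frattini argument gives $H=KN_H(R)$. By coprime action, $K$ has an $R$-invariant Sylow $s$-subgroup $P$. In (1) we have $P\le N$, so $|H:N|=|K:K\cap N|$ is prime to $s$. For (2), the $r'$-group $H/KR$ acts faithfully on the cyclic group $KR/K$, and hence on its subgroup of order $r$. So $|H:KR|=k$ and $g^k\in K$.
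\end{proof}

\begin{lem}\label{l:arith}
Let $r\ne s$ be prime divisors of $|S|$ with $r^2\nmid|S|$, and let $d$ be the order of $s$ modulo $r$. If $s\nmid r-1$, $s^d\nmid|S|$ and $S$ has no element of order $rs$, then $r$ and $s$ are independent.
\end{lem}

\begin{proof}
An element $y$ of order $r$ acts trivially on any $s$-group of order less than $s^d$. If $r$ and $s$ are not independent, Lemma \ref{l:over}(1) gives an element of order $s$ normalizing such a group $\la y\ra$. It centralizes $y$ because $s\nmid r-1$, a contradiction.
\end{proof}

\begin{lem}\label{l:small}
Proposition \ref{p:inner} holds for $\mathrm{M}_{11}$, $\mathrm{M}_{12}$, $\PSL_6(2)$ and the groups in Table \ref{tab:A}. In particular, it holds for all sporadic groups.
\end{lem}

\begin{proof}
Here $x\in S$. We apply Lemma \ref{l:arith}. For $\mathrm{M}_{11}$ and $\mathrm{M}_{12}$ take $(r,s)=(5,3)$ and $(11,3)$. For $\PSL_6(2)$ take $(r,s)=(5,7)$ and $(31,7)$. For a group in Table \ref{tab:A}, the lemma applies to the listed prime $r$ and every other prime $s\ge5$ dividing $|S|$, with three exceptions. These are $(S,s)=(\mathrm{O'N},7)$, $(\mathrm{Co}_1,5)$ and $(\mathrm{M},7)$, where we take $r=11$, $23$ and $41$ instead. So every prime $p\ge5$ dividing $|S|$ belongs to an independent pair.
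\end{proof}

\begin{table}[h]
\renewcommand\thetable{A}
\[
\begin{array}{rl}\hline
r&S\\\hline
7&\mathrm{M}_{22},\ \mathrm{M}_{23},\ \mathrm{M}_{24},\ \mathrm{J}_1,\ \mathrm{J}_2,\ \mathrm{HS},\ \mathrm{McL},\ \mathrm{Co}_2,\ \mathrm{Co}_3,\ \Sp_6(2),\ \Omega_8^+(2)\\
13&\mathrm{Ru},\ \mathrm{Suz},\ \mathrm{Fi}_{22},\ \mathrm{Co}_1,\ {}^2\mathrm{F}_4(2)'\\
17&\mathrm{He},\ \mathrm{J}_3,\ \mathrm{Fi}_{23},\ \mathrm{Fi}_{24}',\ \mathrm{M},\ \Sp_8(2),\ \Omega_8^-(2)\\
19&\mathrm{O'N},\ \mathrm{HN},\ \mathrm{Th},\ \mathrm{B}\\
37&\mathrm{Ly},\ \mathrm{J}_4\\\hline
\end{array}
\]
\caption{The primes $r$ in Lemma \ref{l:small}}\label{tab:A}
\end{table}

We turn to the alternating groups.

\begin{lem}\label{l:cycle}
Let $H$ be a primitive solvable group of degree $n>1$ containing an element $y$ with a cycle of odd length $k>n/2$. Then either $n=k$ is prime, or $n=2^d$ and $\GL_d(2)$ has an element of order $k$.
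\end{lem}

\begin{proof}
We have $H\le\AGL(V)$, where $V=\mathbb F_t^d$ and $t$ is prime. Since $y^k$ fixes more than half of $V$, the order of $y$ is $k$. The $t'$-part $y'$ of $y$ fixes a point, which we take as the origin. This settles the case $t=2$.

Let $t$ be odd. Then $y$ induces a linear map of odd order on $V/C_V(y')$, and no nonzero vector of this space lies in the same orbit as its negative. If this space were nonzero, all cycles of $y$ would be shorter than $n/2$. So $y$ is a $t$-element and $k=t^d$. As $y$ is unipotent in $\GL_{d+1}(t)$, we get $t^{d-1}\le d$, and so $d=1$.
\end{proof}

\begin{lem}\label{l:alt}
For every prime $p\ge5$ and every $n\ge5$, some $y\in\Alt_n$ lies in no solvable subgroup of $\Sym_n$ of order divisible by $p$. Hence Proposition \ref{p:inner} holds for $\Alt_n$.
\end{lem}

\begin{proof}
Let $u\in\{5,17\}$. Suppose that a transitive solvable group $H$ of degree $n$ contains an element $y$ with a cycle of length $k>n/2$, where $k=3^ju^i$ and $i\le1$. We claim that $H$ is a $\{2,3,u\}$-group.

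If $H$ preserves a system of $n_1$ blocks of size $n_2$, then the cycle meets $k_1$ blocks in $k_2$ points each, where $k=k_1k_2$. As $k_1\le n_1$ and $k_2\le n_2$, we have $k_1>n_1/2$ and $k_2>n_2/2$. So the hypothesis holds for the action on the blocks and for the action of a block stabilizer on its block. We may therefore assume that $H$ is primitive, and apply Lemma \ref{l:cycle}.

If $n=k$ is prime, then $n\in\{3,u\}$ and $|H|$ divides $n(n-1)$, as required. Otherwise $n=2^d$ and $3^j\le 3d/2$, since an element of order $3^j>1$ in $\GL_d(2)$ requires $d\ge2\cdot3^{j-1}$. If $i=0$, then $2^{d-1}<3^j$ forces $d\le2$. If $i=1$, then $2^{d-1}<3ud/2$ and $u$ divides $|\GL_d(2)|$. So $d=8$ if $u=17$, and $4\le d\le6$ if $u=5$. In these dimensions there is no element of order $9u$. Thus $2^{d-1}<k\le3u$, which leaves $u=5$ and $H\le\AGL_4(2)$. As $\AGL_4(2)$ has no element of order $35$, Hall's theorem gives $7\nmid|H|$. The claim follows.

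Let $p\ge7$ and take $u=5$. For each $v\ge3$ the interval $(v/2,v]$ contains a number $3^b$ or $5\cdot3^b$. Choose disjoint cycles of such lengths one after another, each covering more than half of the points not yet used, until at most two points remain. Let $y$ be their product, an even permutation, and let $H\le\Sym_n$ be a solvable group containing $y$. If an orbit of $H$ contains one of the chosen cycles, then the first of these covers more than half of the orbit. By the claim, $H$ is a $\{2,3,5\}$-group.

Let $p=5$ and take $u=17$. For each $v\ge9$ the interval $(v/2,v]$ contains a number $3^{b+2}$ or $17\cdot3^b$. Proceed as before until $v\le8$ points remain. On these points let $y$ be trivial if $v\le4$, a $3$-cycle if $v\in\{5,6\}$, and a $7$-cycle if $v\in\{7,8\}$. If $H$ induces a group of order divisible by $5$ on an orbit, then by the claim the orbit lies among these last points. It has at least five points, so it contains the $3$-cycle or the $7$-cycle. This is impossible, since by Hall's theorem no solvable subgroup of $\Sym_6$ has order divisible by $15$, and none of $\Sym_8$ has order divisible by $35$.
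\end{proof}

For a group of Lie type we write $S=O^{\ell'}(\bG^F)$, where $\bG$ is a simple algebraic group of adjoint type in characteristic $\ell$ and $F$ is a Steinberg endomorphism. We put $W=W(S)$ and $q=\ell^f$, and write $\Phi_e$ for the $e$th cyclotomic polynomial. By Zsigmondy's theorem, for $e\ge3$ there is a prime modulo which $q$ has order $e$, unless $(q,e)=(2,6)$. Such a prime is called a primitive prime divisor of $q^e-1$.

\begin{lem}\label{l:exc}
Proposition \ref{p:inner} holds for the exceptional groups of Lie type.
\end{lem}

\begin{proof}
Here $x\in S$. The Tits group has been dealt with, and $\mathrm G_2(2)'$ and ${}^2\mathrm G_2(3)'$ are treated as classical groups. Let $r\ge5$ be a prime divisor of the number $h$ in Table \ref{tab:B}, and let $y\in S$ have order $r$. Such a prime exists and does not divide $|W|$. The Sylow $r$-subgroups are cyclic, $C_\bG(y)$ is a maximal torus, and $|N_S(\la y\ra)|$ divides the number $\nu$ in the table. See \cite[\S25]{MT}, and \cite{BHR,Malle} for the Suzuki and Ree groups. Except in the row $(\mathrm E_7,\Phi_9)$, the prime $r$ divides the order of no proper parabolic subgroup of $S$.

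Let $s\ge5$ be a prime divisor of $|S|$ with $s\nmid\nu$, and assume $s\ne\ell$ in the row $(\mathrm E_7,\Phi_9)$. We claim that $r$ and $s$ are independent. If not, Lemma \ref{l:over}(1) shows that some $y$ of order $r$ normalizes an elementary abelian $s$-subgroup $E\ne1$, and $C_E(y)=1$. By the Borel--Tits theorem, $s\ne\ell$. If $E$ lies in a maximal torus of $\bG$, then the Frattini argument shows that $N_\bG(E)/C_\bG(E)$ is a section of $W$, whereas $r\nmid|W|$. So $E$ lies in no torus. By \cite{St75,Griess} this forces $\bG=\mathrm E_8$ and $|E|=5^3$. But $r\equiv1\pmod{24}$ in this case, so $r\nmid|\GL_3(5)|$. The claim follows.

Use the first row for $S$. If $p\nmid\nu$, take $s=p$. If $p\mid h$, take $r=p$. As $s$ we then take a prime $\ge5$ dividing $q-1$ for the Suzuki and Ree groups, and a primitive prime divisor of $q^3-1$ otherwise. The only other possibility is that $S=\mathrm E_7(q)$ and $p\mid q+1$, and then we take $s=p$ in the row $(\mathrm E_7,\Phi_9)$.
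\end{proof}

\begin{table}[h]
\renewcommand\thetable{B}
\[
\begin{array}{lll|lll}\hline
S&h&\nu&S&h&\nu\\\hline
{}^2\mathrm B_2(q)&q+\sqrt{2q}+1&4h&\mathrm E_6(q)&\Phi_9(q)&9h\\
{}^2\mathrm G_2(q)&q+\sqrt{3q}+1&6h&{}^2\mathrm E_6(q)&\Phi_{18}(q)&9h\\
{}^2\mathrm F_4(q)&q^2+\sqrt{2q^3}+q+\sqrt{2q}+1&12h&\mathrm E_7(q)&\Phi_{18}(q)&18(q+1)h\\
\mathrm G_2(q)&\Phi_6(q)&6h&\mathrm E_7(q)&\Phi_9(q)&18(q-1)h\\
{}^3\mathrm D_4(q)&\Phi_{12}(q)&4h&\mathrm E_8(q)&\Phi_{24}(q)&24h\\
\mathrm F_4(q)&\Phi_{12}(q)&12h&&&\\\hline
\end{array}
\]
\caption{The numbers $h$ and $\nu$ in Lemma \ref{l:exc}}\label{tab:B}
\end{table}

Now let $S$ be classical, with natural module $V$ of dimension $m$ and full isometry group $X$. Thus $X$ is one of $\GL_n^\epsilon(q)$, where $\epsilon=-1$ in the unitary case, $\Sp_{2n}(q)$ with $n\ge2$, $\OO_{2n+1}(q)$ with $n\ge3$ and $q$ odd, or $\OO^\pm_{2n}(q)$ with $n\ge4$. We regard $\PSU_4(2)$ as $\mathrm{PSp}_4(3)$ and $\Sp_4(2)'$ as $\Alt_6$. An inner-diagonal automorphism of order $p\ge5$ lifts to a $p$-element $x\in X$ with $x^p$ scalar, and $x^p=1$ in the symplectic and orthogonal cases.

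A \emph{test prime} is a prime divisor $r$ of $|X|$ of one of the following types.
\begin{itemize}
\item For $X=\GL_n^\epsilon(q)$, type $e$: the order of $\epsilon q$ modulo $r$ is $e$, where $e\ge3$ and $e>n/2$.
\item For the other groups, type $(k,\eta)$, where $e:=2k>m/2$: either $\eta=-1$ and $q$ has order $2k$ modulo $r$, or $\eta=1$, $k\ge3$ is odd and $q$ has order $k$ modulo $r$.
\end{itemize}
In all cases $r$ is odd and $r\equiv1\pmod e$. Test primes of the types used below exist by Zsigmondy's theorem, unless $q=2$ and $(\epsilon,e)=(1,6)$, $(\epsilon,e)=(-1,3)$ or $(k,\eta)=(3,-1)$.

We recall the following facts (see \cite[Chapter 3]{BG}). The Sylow $r$-subgroups of $X$ are cyclic. If $y\in X$ has order $r$, then $V=U\oplus C_V(y)$, where $U=[V,y]$ has dimension $e$ and $y$ has $e$ distinct eigenvalues on $U$. The $\la y\ra$-module $U$ is irreducible or a sum of two irreducible submodules. It is irreducible if $X$ is linear, if $X$ is unitary and $e$ is odd, or if $\eta=-1$. Next, $C_X(y)=T\times X_0$, where $X_0$ is the isometry group of $C_V(y)$ and $T$ is a cyclic group of order $q^e-\epsilon^e$ or $q^k-\eta$ acting on $U$. The eigenvalues of an element of $T$ on $U$ have equal multiplicities, and they form one orbit under $\mu\mapsto\mu^{\epsilon q}$ or under $\mu\mapsto\mu^{\pm q}$, respectively. Finally, $N_X(\la y\ra)/C_X(y)$ is cyclic and permutes the $e$ eigenlines of $y$ on $U$ semiregularly, over the algebraic closure.

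\begin{lem}\label{l:sylow}
Let $r$ be a test prime, let $H\le X$ be solvable with Sylow $r$-subgroup $R\ne1$, and let $y\in R$ have order $r$. Then $N_H(\la y\ra)$ contains a Sylow $s$-subgroup of $H$ in each of the following cases.
\begin{itemize}
\item[(1)] $s\ne\ell$ is odd, and either $X$ is symplectic or orthogonal, or $r>m$.
\item[(2)] $s\ne\ell$ and $|R|(1-1/r)>m$.
\item[(3)] $s=\ell$, and $y$ fixes no nonzero proper totally isotropic subspace of $V$. (In the linear case all subspaces are totally isotropic.)
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $s\ne r$. By Lemma \ref{l:over}(1), it suffices to obtain a contradiction from an $R$-invariant $s$-subgroup $P$ with $[P,y]\ne1$. In case (3), the subspace $C_V(P)\cap[V,P]$ is nonzero, proper, totally isotropic and $y$-invariant, which is not allowed.

So let $s\ne\ell$ and take $P$ minimal. By \cite[Theorem 5.3.7]{Gor}, $P$ has class at most $2$ and $y$ has no nontrivial fixed point on $P/P'$. Let $\chi\ne1$ be an irreducible constituent of the Brauer character of $P$ on $V$, and let $R_1$ be its stabilizer in $R$. Then $m\ge|R:R_1|\chi(1)$.

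Suppose that $R_1=1$. Then $m\ge|R|\ge r$, which excludes (2) and the linear and unitary cases of (1). In the remaining cases of (1), $\bar\chi$ is also a constituent. It is not $R$-conjugate to $\chi$, since $|P|$ and $|R|$ are odd. So $m\ge2r>2e>m$, which is absurd.

Thus $y\in R_1$, and $\chi$ is not linear. Now $\chi(1)^2=|P:Z(\chi)|$, and $R_1$ acts without fixed points on $P/Z(\chi)$. So $|R_1|$ divides $\chi(1)+1$ or $\chi(1)-1$. This gives $m\ge|R:R_1|(|R_1|-1)\ge|R|(1-1/r)$. If $s$ is odd, it also gives $m\ge\chi(1)\ge2r-1>2e$. Both (1) and (2) are contradicted.
\end{proof}

In the next four lemmas we assume that $x$ is weakly dominant and seek a contradiction. For every test prime $r$, the element $x$ then lies in a solvable subgroup of $X$ of order divisible by $r$. If Lemma \ref{l:sylow} applies with $s=p$, then $x$ normalizes $\la y\ra$ for some $y$ of order $r$. We call this \emph{testing with} the type of $r$. There are two outcomes. Either $x$ centralizes $y$ and acts on $U$ as an element of $T$, or
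\begin{equation}\label{e:reg}
\text{$p\mid e$, and $x$ permutes the eigenlines of $y$ on $U$ in $e/p$ cycles of length $p$.}\tag{$*$}
\end{equation}

\begin{lem}\label{l:rank}
Proposition \ref{p:inner} holds for $\PSL_2(q)$, $\PSL_3^\epsilon(q)$, $\mathrm{PSp}_4(q)$ and $\PSU_5(2)$.
\end{lem}

\begin{proof}
Let $S=\PSL_2(q)$ and $d=\gcd(2,q-1)$. We use Dickson's list of subgroups. If $p\mid q(q-1)$, then a solvable overgroup of $x$ in $S$ lies in a Borel subgroup or in a dihedral group of order $2(q-1)/d$. So it has no element of order $(q+1)/d$. If $p\mid q+1$, then it lies in a dihedral group of order $2(q+1)/d$, and so has no element of order $(q-1)/d\ge3$.

Let $S=\PSL_3^\epsilon(q)$. Testing with $e=3$ gives $p\mid q^2+\epsilon q+1$. So $p\ge7$ is itself a test prime of type $3$, and we may take $x\in X$ of order $p$. The group $N_X(\la x\ra)$ has odd order modulo scalars. By Lemma \ref{l:sylow}(2),(3) with $r=p$ and $s=2$, the primes $p$ and $2$ are independent.

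Let $S=\mathrm{PSp}_4(q)$. Testing with $(2,-1)$ gives $p\mid q^2+1$, so $p$ is a test prime and $|N_X(\la x\ra)|$ divides $4(q^2+1)$. By Lemma \ref{l:sylow}(1),(3), the primes $p$ and $3$ are independent.

Let $S=\PSU_5(2)$, so that $p\in\{5,11\}$. The prime $11$ is a test prime with normalizer of order $55$ in $S$, so it is independent of $3$. Let $p=5$, and suppose that a solvable group $H\le S$ contains $x$ and an element of order $9$. By Lemma \ref{l:over}(2), $x$ normalizes a Sylow $3$-subgroup $P$ of $H$. As $|C_S(x)|=15$, it acts nontrivially on $P$, so $P$ needs at least four generators. The Sylow $3$-subgroups of $S$ are isomorphic to $(C_3\wr C_3)\times C_3$, which has order $3^5$ and three generators. Hence $P$ is elementary abelian, a contradiction.
\end{proof}

From now on $S$ is not one of the groups in Lemmas \ref{l:small} and \ref{l:rank}.

\begin{lem}\label{l:unip}
Proposition \ref{p:inner} holds for the classical groups when $p=\ell$.
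\end{lem}

\begin{proof}
We use two test primes, of the following types.
\[
\begin{array}{lll}\hline
X&\text{first}&\text{second}\\\hline
\GL_n(q),\ \text{or }\GL_n^-(q)\text{ with $n$ odd}&n&n-1\\
\GL_n^-(q)\text{ with $n$ even}&n-1&n\\
\Sp_{2n}(q),\ \OO_{2n+1}(q),\ \OO_{2n}^-(q)&(n,-1)&(n-1,-1)\\
\OO_{2n}^+(q)&(n-1,-1)&(n-2,-1)\\\hline
\end{array}
\]
For the first type, Lemma \ref{l:sylow}(3) applies and $C_X(y)$ is a $p'$-group. So \eqref{e:reg} holds, and $x$ has $e/p$ Jordan blocks of size $p$ on $U$. In particular $(x-1)^4\ne0$, and $(x-1)^4$ has rank at least $2$ in the orthogonal cases. Moreover, $n\ge5$ and $p$ does not divide the value of $e$ for the second type.

By Lemma \ref{l:over}(2), $x$ lies in a $p$-subgroup $P$ normalized by an element $y$ whose order is a test prime of the second type. The group $P$ acts trivially on every composition factor of $V$ as a $P\la y\ra$-module. There are at most four such factors, except that for $\OO^+_{2n}(q)$ there may be five, four of them of dimension $1$. So $(x-1)^4=0$, or $X=\OO^+_{2n}(q)$ and $(x-1)^4$ has rank at most $1$. This is a contradiction.
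\end{proof}

\begin{lem}\label{l:LU}
Proposition \ref{p:inner} holds for $\PSL_n^\epsilon(q)$ when $p\ne\ell$.
\end{lem}

\begin{proof}
Here $n\ge4$. Put $c=1$ if $n$ is composite and $c=2$ if $n$ is prime. We test with the types $n$ and $n-c$. Both test primes exceed $n$. Indeed, for type $n-1$ we have $r\ge n$ with $n$ composite, and for the odd type $n-2$ we have $r\ge2n-3$. So Lemma \ref{l:sylow}(1) applies. Let $\theta$ denote the permutation $\mu\mapsto\mu^{\epsilon q}$ of the eigenvalues of $x$.

By the second test, $x$ preserves the $c$-dimensional space $C_V(y)$, so $\theta$ has an orbit of length at most $c$. If $x$ centralizes $y$ in the first test, then $\theta$ has a single orbit. Its length divides $n$, and exceeds $1$ because $x$ is not scalar. This is impossible for both values of $c$.

So \eqref{e:reg} holds in the first test. Thus $p\mid n$, and $x$ has $p$ eigenvalues $\mu\zeta^i$, each of multiplicity $n/p$, where $\zeta$ is a primitive $p$th root of unity. The map $\theta$ acts on $i\in\mathbb Z/p\mathbb Z$ as an affine transformation. It is not transitive, so its orbit lengths divide $p-1$. Since $p\nmid n-c$, the element $x$ centralizes $y$ in the second test, and so its $n-c$ eigenvalues on $U$ lie in one $\theta$-orbit. Hence $n-c\le(p-1)n/p$, that is, $n/p\le c$. It follows that $n=p$ and $c=2$. But then this orbit has length $p-2$, which does not divide $p-1$.
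\end{proof}

\begin{lem}\label{l:BCD}
Proposition \ref{p:inner} holds for the symplectic and orthogonal groups when $p\ne\ell$.
\end{lem}

\begin{proof}
Here $n\ge3$, and Lemma \ref{l:sylow}(1) applies to every test prime. Let $d=\dim C_V(x)$. Testing with $(k,\eta)$ has one of the following outcomes.
\begin{itemize}
\item[(a)] $x$ is trivial on $U$, and $d\ge2k$.
\item[(b)] $x$ acts on $U$ as a nontrivial element of $T$, so $q^k\equiv\eta\pmod p$ and $d\le m-2k$.
\item[(c)] \eqref{e:reg} holds, so $p\mid k$ and $2k/p\le d\le2k/p+m-2k$.
\end{itemize}

(1) Suppose that $X$ is not $\OO^+_{2n}(q)$ with $n$ even. Put $\eta=1$ if $X=\OO^+_{2n}(q)$ and $\eta=-1$ otherwise, and let $\delta=m-2n\in\{0,1\}$. We test with $(n,\eta)$ and $(n-1,-1)$. In the first test $x$ is trivial on the $\delta$-dimensional space $C_V(y)$, so (a) does not occur.

If the first test gives (b), then $d\le1$ and the second must also give (b). So $q^n\equiv\eta$ and $q^{n-1}\equiv-1$ modulo $p$. Then $q\equiv-\eta$, and therefore $q^{n-1}\equiv1$, a contradiction.

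If the first test gives (c), then $p\mid n$ and $d=2n/p+\delta<2n-2$. The second must then give (b), so $d\le2+\delta$. Hence $n=p$ and $q^{p-1}\equiv-1\pmod p$, which is absurd.

(2) Suppose that $X=\OO^+_{2n}(q)$ with $n$ even. We test with $(n-1,\eta)$ for both signs $\eta$. The two centralizers have orders $2(q^{n-1}-\eta)(q-\eta)$, and these have no common odd prime divisor. So one of the tests gives (c). Thus $p\mid n-1$ and $2(n-1)/p\le d\le2(n-1)/p+2<2n-4$. Testing with $(n-2,-1)$ must now give (b), so $d\le4$. As $n-1$ is odd, we get $n-1=p$ and $q^{p-1}\equiv-1\pmod p$, a final contradiction.
\end{proof}

These lemmas together prove Proposition \ref{p:inner}.

\section{Field automorphisms}\label{s:field}

Let $S=O^{\ell'}(\bG^F)$ be of Lie type, with $F$ standard. We use the description of $\Aut(S)$ in \cite[\S\S1.15, 2.5]{GLS}. Let $\mathcal A$ be the group of abstract automorphisms of $\bG$ generated by the inner automorphisms, the graph automorphisms, the standard Frobenius map, and the exceptional isogeny when there is one. There is a degree homomorphism $\mathcal A\to\mathbb Z$. Its kernel consists of automorphisms of the algebraic group, and the elements of positive degree are Steinberg endomorphisms. We have $\Aut(S)=C_{\mathcal A}(F)/\la F\ra$, and $\bG^F$ is the group of inner-diagonal automorphisms. The standard field automorphisms form a cyclic group, whose image in $\Aut(S)/\bG^F$ is central and of index dividing $6$.

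Let $j$ be a divisor of $f$ that is prime to the order of the diagram symmetry induced by $F$. Then there is a standard Steinberg endomorphism $\sigma_j$ with $\sigma_j^j=F$, and it induces a generator of the group of standard field automorphisms of order $j$. The symmetries induced by $\sigma_j$ and $F$ generate the same group.

\begin{lem}\label{l:bad}
Let $x\in\Aut(S)\setminus\bG^F$ have prime order $p\ge5$. If $p$ divides $|W|$, then $x$ is not weakly dominant.
\end{lem}

\begin{proof}
As $p\mid|W|$, the group $S$ is not a Suzuki or Ree group. We have $q=q_0^p$, and after replacing $x$ by a power we may assume that $x\in\bG^F\sigma_p$. Let $p^a$ be the largest order of a $p$-element of $W$. For a classical group, with $n$ as in Section \ref{s:inner}, we have $p^a\le n<p^{a+1}$. For an exceptional group, $p^a\in\{5,7\}$. The order formulas show that there is $e\in\{p^a,2p^a\}$ such that $\Phi_e(q)$ divides $|\bG^F|$. Let $r$ be a primitive prime divisor of $q_0^{ep}-1$. Then $r\mid\Phi_e(q)$ and $r>p^{a+1}$, so $r$ divides $|S|$ but not $|W|$. Every $r$-subgroup of $\bG^F$ normalizes a maximal torus of $\bG$ \cite[II.5.16]{SS}, and hence lies in one.

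Suppose that $x$ is weakly dominant. Then $x$ lies in a solvable group $H\le\bG^F\la\sigma_p\ra$ with a Sylow $r$-subgroup $R\ne1$. We claim that some $g\in H\cap\bG^F\sigma_p$ normalizes $R$ and satisfies $[R,g^p]=1$. Let $K=O_{r'}(H)$. If $K\not\le\bG^F$, then $K=(K\cap\bG^F)C_K(R)$ by coprime action, and we can take $g\in C_K(R)$. If $K\le\bG^F$, write $x\in Kg$ with $g\in N_H(R)$, by Lemma \ref{l:over}. Then $g^p\in N_K(R)=C_K(R)$.

Extend $g$ to a Steinberg endomorphism $\rho\in\bG^F\sigma_p$ of $\bG$. The connected group $C_\bG(R)^\circ$ has a $\rho$-stable maximal torus $\bT$. This is a maximal torus of $\bG$, and it contains $R$. On the character group of $\bT$, the map $\rho$ acts as $q_0\tau$ for some automorphism $\tau$ of the root system. Let $k$ be the least common multiple of $p$ and the order of $\tau$. The index of $W$ in the automorphism group of the root system divides $6$, so $p^{a+1}\nmid k$. Now $\rho^k$ acts on $\bT$ as the $q_0^k$th power map, and it is trivial on $R$. Hence $r\mid q_0^k-1$ and so $ep\mid k$, a contradiction.
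\end{proof}

For the converse, we show that every automorphism normalizes a connected solvable subgroup of a very restricted kind.

\begin{lem}\label{l:TU}
Every $y\in\Aut(S)$ stabilizes an $F$-stable parabolic subgroup $\bP$ of $\bG$, possibly $\bG$ itself, together with an $F$-stable maximal torus of $\bP/R_u(\bP)$.
\end{lem}

\begin{proof}
Let $D\le\mathcal A$ be generated by $F$ and a lift of $y$. This group is abelian and $D/\la F\ra$ is finite and cyclic. So $D=\la b\ra\times\la\rho\ra$, where $b$ is an algebraic automorphism of finite order and $\rho$ is a Steinberg endomorphism. Let $b_u$ and $b_s$ be the $\ell$-part and the $\ell'$-part of $b$.

Choose a minimal $D$-stable parabolic subgroup $\bP$. Put $\bM=\bP/R_u(\bP)$ and $\bC=C_\bM(b_s)^\circ$. The number of $\rho$-stable Borel subgroups of $\bC$ is prime to $\ell$, so $b_u$ fixes one of them. This Borel subgroup is $D$-stable. If its unipotent radical were nontrivial, the Borel--Tits theorem \cite[Theorem 3.1.1]{GLS} would give a proper $D$-stable parabolic subgroup of $\bM$, contrary to the choice of $\bP$. Hence $\bC$ is a torus.

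The group $C_\bM(\bC)$ is connected, reductive and $D$-stable. Its derived subgroup meets the central torus $\bC$ in a finite group, so $b_s$ has only finitely many fixed points on this derived subgroup. A connected group with such an automorphism is solvable \cite[10.12]{St68}. So $C_\bM(\bC)$ is a maximal torus of $\bM$.
\end{proof}

\begin{prop}\label{p:good}
Let $S$ be any nonabelian simple group and let $y\in\Aut(S)$. There is a solvable subgroup $H\le\Aut(S)$ that contains $y$ and an $S$-conjugate of every admissible automorphism of $S$.
\end{prop}

\begin{proof}
We may assume that $S$ is of Lie type, and we may replace $y$ by a conjugate. Let $k$ be the largest divisor of $f$ prime to $|W|$, put $\sigma=\sigma_k$, and let $A\le\Aut(S)$ be the group of order $k$ induced by $\sigma$. The admissible automorphisms are the conjugates of the elements of $A$. Take $\bP$ as in Lemma \ref{l:TU}, and let $\bB\le\bP$ be the preimage of the torus given there. Then $\bB$ is connected, solvable and stable under $y$ and $F$.

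We first arrange that $\bB$ is $\sigma$-stable. After conjugating by $\bG^F$, we may assume that $\bP$ is a standard parabolic subgroup. It is then $\sigma$-stable. Let $W_0\le W$ be the Weyl group of $\bM=\bP/R_u(\bP)$, and let $\tau$ be the automorphism of $W_0$ induced by $\sigma$. The group $W_0\rtimes\la\tau\ra$ has order prime to $k$. The $\bM^F$-classes of $F$-stable maximal tori of $\bM$ correspond to the $W_0$-classes in the coset $W_0\tau^k$, and a $\sigma$-stable torus of type $w\tau$ has $F$-type $(w\tau)^k$. The $k$th power map is a bijection from $W_0\tau$ to $W_0\tau^k$. So every class contains a $\sigma$-stable torus. As $\bP^F$ maps onto $\bM^F$, a further conjugation makes $\bB$ stable under $\sigma$.

Let $\bN=N_\bG(\bB)$. It normalizes $R_u(\bB)=R_u(\bP)$, so $\bN\le\bP$ and $\bN/\bB\cong W_0$. On this quotient $\sigma$ acts as some $w\tau$, an automorphism of order prime to $k$. Since $\sigma^k=F$, it follows that $A$ centralizes $\bN^F/\bB^F$, a group of order prime to $k$. Hence $\bB^FA/\bB^F$ is a normal Hall subgroup of $\bN^FA/\bB^F$.

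Let $L$ be the stabilizer of $\bB$ in $\Aut(S)$. Then $y\in L$, and $\bN^FA=L\cap\bG^FA$ is normal in $L$. So $\bB^FA$ is normal in $L$, and $H=\bB^FA\la y\ra$ is a solvable group. Finally, $\bB$ contains an $F$-stable maximal torus of $\bG$, so $\bG^F=\bB^FS$ and $\Aut(S)=N_{\Aut(S)}(A)\bB^FS$. Thus every conjugate of $A$ has the form $A^{tg}$ with $t\in\bB^F$ and $g\in S$, and $A^t\le H$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:simple}}]
Part (ii) follows from Proposition \ref{p:good}. For (i), let $x\ne1$ be weakly dominant of order $j$ prime to $6$. If $S$ is not of Lie type, then $x$ is inner, contrary to Proposition \ref{p:inner}. So $S$ is of Lie type. Applying Proposition \ref{p:inner} and Lemma \ref{l:bad} to the powers of $x$ of prime order, we see that $\la x\ra\cap\bG^F=1$ and that $j$ is prime to $|W|$.

Some generator of $\la x\ra$ is therefore induced by an element $\rho\in\bG^F\sigma_j$. Now $\rho^j\in\bG^FF$ acts trivially on $S$, so $\rho^j=F$. By the Lang--Steinberg theorem, $\rho=\sigma_j^h$ for some $h\in\bG$. Taking $j$th powers gives $h\in\bG^F$. So $x$ is a field automorphism, and it is admissible.
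\end{proof}

\section{A characterization of dominant elements}\label{s:main}

Dominance is inherited by powers and by images in quotient groups. Also, $x$ is dominant in $G$ if and only if $xR(G)$ is dominant in $G/R(G)$. When $R(G)=1$, the components of $G$ are the simple direct factors of its socle $N$, and $G$ embeds in $\Aut(N)$.

\begin{lem}\label{l:local}
Let $R(G)=1$, and let $\Omega$ be the set of components of $G$. Suppose that $x\in G$ is dominant.
\begin{itemize}
\item[(1)] Every subset of $\Omega$ is fixed by some conjugate of $x$.
\item[(2)] If $x$ normalizes every component, then it induces a weakly dominant automorphism on each of them.
\end{itemize}
\end{lem}

\begin{proof}
(1) By \cite[Theorem B]{DGHP}, every nonabelian simple group $S$ has prime divisors $a_S\ne b_S$ such that any two elements of orders $a_S$ and $b_S$ generate a nonsolvable group. We choose these primes to depend only on the isomorphism type of $S$. Given $\Delta\subseteq\Omega$, let $y=\prod y_S\in N$, where $y_S\in S$ has order $a_S$ if $S\in\Delta$ and order $b_S$ otherwise. Choose a conjugate $x'$ of $x$ with $\la x',y\ra$ solvable. If $x'$ maps a member of $\Delta$ to a component $S\notin\Delta$, then the projection of $\la y^{x'},y\ra$ to $S$ is generated by elements of orders $a_S$ and $b_S$. This is impossible, so $x'$ fixes $\Delta$.

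(2) Let $S\in\Omega$ and $y_0\in S$. In each component conjugate to $S$ choose a $G$-conjugate of $y_0$, and let $y$ be the product of these elements. For every $g\in G$, the coordinate of $y^g$ in $S$ is $\Aut(S)$-conjugate to $y_0$. Choose $g$ with $\la x,y^g\ra$ solvable, and consider the group that it induces on $S$.
\end{proof}

We need two results on set stabilizers. A solvable permutation group has a subset whose stabilizer is a $\{2,3\}$-group \cite[Corollary 5.7]{MW}. A primitive group of degree greater than $32$ that does not contain the alternating group has a subset with trivial stabilizer \cite{Seress}.

\begin{lem}\label{l:colour}
Let $K$ be a permutation group on $\Omega$, let $z\in K$ have prime order $p\ge5$, and put $L=\la z^K\ra$. Suppose that no nonabelian composition factor of $L$ is an alternating group or has a proper subgroup of index at most $32$. Then some subset of $\Omega$ is fixed by no conjugate of $z$.
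\end{lem}

\begin{proof}
Passing to an orbit on which $z$ acts nontrivially, we may assume that $K$ is transitive. Take a maximal chain $\Pi_0,\dots,\Pi_t$ of $K$-invariant partitions, running from the partition into points to $\{\Omega\}$. Let $j$ be maximal such that $z$ acts nontrivially on $\Pi_j$. Then $L$ fixes every block $B\in\Pi_{j+1}$. The group $L_B$ that it induces on the set of $\Pi_j$-blocks in $B$ is normal in a primitive group.

If $L_B$ is nonsolvable, then by hypothesis this primitive group has degree greater than $32$ and does not contain the alternating group. So in all cases there is a union $\Delta_B$ of $\Pi_j$-blocks in $B$ whose stabilizer in $L_B$ has order prime to $p$. Every conjugate of $z$ induces an element of order $p$ in some $L_B$. Hence it moves $\bigcup_B\Delta_B$.
\end{proof}

\begin{prop}\label{p:if}
Let $R(G)=1$. Suppose that $X\le G$ normalizes every component and induces on each a cyclic group generated by an admissible automorphism. Then for every $y\in G$ there is $g\in N$ such that $\la X^g,y\ra$ is solvable.
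\end{prop}

\begin{proof}
Choose a component $S$ from each orbit of $\la y\ra$ on the components, and let $k$ be the length of that orbit. Apply Proposition \ref{p:good} to the automorphism of $S$ induced by $y^k$, obtaining a solvable group $H_S\le\Aut(S)$. Transport $H_S$ to the other components of the orbit by the powers of $y$. This is well defined because $y^k$ normalizes $H_S$. The direct product $H$ of all these groups is a solvable subgroup of $\Aut(N)$ normalized by $y$. Conjugating in each component separately, we find $g\in N$ with $X^g\le H$. Then $\la X^g,y\ra$ lies in the solvable group $H\la y\ra$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:main}}]
We may assume that $R(G)=1$ and $G\ne1$. The condition is sufficient by Proposition \ref{p:if}. For the converse, let $x$ be dominant and argue by induction on $|G|$.

Let $K$ be the permutation group induced by $G$ on the set $\Omega$ of components, so that $|K|<|G|$. Suppose that $x$ acts nontrivially on $\Omega$. Some power of $x$ then induces a dominant element $z\in K$ of prime order $p\ge5$. By induction, $z$ normalizes every component of $K/R(K)$, and centralizes those that have no field automorphism of order $p$. The elements with these two properties form a normal subgroup of $K/R(K)$, which embeds in the product of the automorphism groups of the remaining components.

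It follows that every nonabelian composition factor of $\la z^K\ra$ is a group of Lie type with a field automorphism of order $p$, and in particular with $q\ge32$. Such a group is not alternating. It has a section $\PSL_2(q)$ or ${}^2\mathrm B_2(q)$, so it has no proper subgroup of index at most $32$. Now Lemma \ref{l:colour} contradicts Lemma \ref{l:local}(1).

Thus $x$ normalizes every component. By Lemma \ref{l:local}(2) and Theorem \ref{th:simple}(i), it induces an admissible automorphism on each of them.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:radical}}]
Assume that $R(G)=1$ and that $x$ is dominant. By Theorem \ref{th:main}, all conjugates of $x$ normalize each component $S$ and induce admissible automorphisms on it. If $S$ is of Lie type, these commute modulo $\bG^F$, so $\la x^G\ra'$ induces inner-diagonal automorphisms on $S$. An admissible inner-diagonal automorphism is trivial. So under either hypothesis $x$ centralizes the socle, and $x=1$. The converse is clear.
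\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:subgroup}}]
Assume that $R(G)=1$. By Theorem \ref{th:main}, $X$ normalizes each component $S$ and induces a group of admissible automorphisms on it. If this group is nontrivial, it embeds in the cyclic group formed by the elements of order prime to $6$ in $\Aut(S)/\bG^F$. So Proposition \ref{p:if} applies.
\end{proof}

\section{The primes $2$ and $3$}\label{s:23}

\begin{proof}[\textbf{Proof of Theorem \ref{th:bounded}}]
By Lemma \ref{l:local}(2) and Proposition \ref{p:inner}, it suffices to bound the order of a weakly dominant $p$-element $x$ of a simple group $S$, where $p\in\{2,3\}$. We may ignore finitely many groups $S$.

\smallskip
(1) Let $S=\Alt_n$. By the prime number theorem for arithmetic progressions, there is $v_0$ such that $(v/2,v]$ contains a prime $k\equiv11\pmod{12}$ whenever $v\ge v_0$. As in Lemma \ref{l:alt}, let $y$ be a product of cycles of such prime lengths, each covering more than half of the points not yet used, with fewer than $v_0$ fixed points. Let $H$ be a solvable group containing $y$.

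Suppose that an orbit of $H$ contains one of these cycles, and let $k$ be the length of the first. Since $k$ is prime, the block argument in Lemma \ref{l:alt} shows that $H$ is primitive on this orbit. The second case of Lemma \ref{l:cycle} would give $k=2^d-1$, which is impossible modulo $3$. So $H$ induces a subgroup of $\AGL_1(k)$, whose order is divisible by neither $3$ nor $4$. All other orbits have length less than $v_0$. Hence the $p$-elements of $H$ have bounded order.

\smallskip
(2) Let $S$ be of Lie type and of bounded rank, so that $q$ is large and $\bG$ is a linear group of bounded degree. If $p=\ell$, the order of $x$ is bounded, so let $p\ne\ell$. By Mal'cev's theorem \cite[Theorem 3.6]{Weh}, there is a bounded $\mu$ such that the $\mu$th powers in any solvable subgroup of $\bG$ generate a triangularizable group.

Let $\bT$ be an $F$-stable maximal torus. As $q$ is large, there is $y\in\bT\cap S$ with $C_\bG(y^\mu)^\circ=\bT$. Replacing $y$ and $\bT$ by their images under an automorphism, we may assume that $\la x,y\ra$ is solvable. Then $\la x^\mu,y^\mu\ra$ has abelian Hall $\ell'$-subgroups, so a conjugate of $x^\mu$ centralizes $y^\mu$. It follows that the order of $x^{\mu|W|}$ divides $|\bT^F|$.

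The orders of the maximal tori are the numbers $\det(q_1-w\phi)$ for $w\in W$, where $F$ acts on the character space as $q_1\phi$ with $\phi$ of finite order (see \cite[\S25]{MT}). The exterior powers of positive degree of the reflection representation have no nonzero $W$-invariants. So these numbers add up to $|W|q_1^{\dim\bT}$, which is $|W|$ times a power of $\ell$. Thus the order of $x$ divides $\mu|W|^2$.

\smallskip
(3) Let $S$ be classical with $m=\dim V$ large, and lift $x$ to a $p$-element of $X$. We use two types of test prime, as follows.

For $X=\GL_n^\epsilon(q)$, the first type is $e\equiv1\pmod6$ with $n-5\le e\le n$, and the second is $n$. For the other groups, choose $\eta=\pm1$ such that the $p$-part of $q-\eta$ is at most $2$. The first type is $(k,\eta)$, where $k\equiv1\pmod6$ and $n-6\le k\le n-1$. The second is $(n-1,\eta)$ for $\OO^+_{2n}(q)$ with $n$ even, $(n,1)$ for $\OO^+_{2n}(q)$ with $n$ odd, and $(n,-1)$ otherwise. In all cases $m-e\le13$.

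Suppose that $p=\ell$. For the first type the $p$-part of $e$ is at most $2$. By Lemma \ref{l:over}(2), $x^2$ lies in a $p$-subgroup normalized by an element $y$ whose order is a test prime of this type. Since $V$ has at most $15$ composition factors under $\la y\ra$, we get $(x^2-1)^{15}=0$. So the order of $x$ is bounded.

Suppose that $p\ne\ell$. The test primes of a given type are the primitive prime divisors of $q^j-1$ for some $j\in\{e/2,e,2e\}$. Their contribution to $\Phi_j(q)$ is at least $\Phi_j(q)/j$, which exceeds $e+1$ because $e$ is large. So we can choose the test prime $r$ such that $r\ge2e+1$ or $r^2\mid\Phi_j(q)$. Now $x$ lies in a solvable group with a generator of some Sylow $r$-subgroup, and Lemma \ref{l:sylow}(2) applies. So for both types, $x$ normalizes $\la y\ra$ for some $y$ of order $r$.

Consider the first type. In the linear and unitary cases $x$ centralizes $y$, and the $p$-elements of $T$ are scalar on $U$. In the other cases $x^2$ centralizes $y$, and the $p$-part of $|T|$ is at most $2$. So $z=x^4$ has an eigenspace of codimension at most $13$, with eigenvalue $1$ in the symplectic and orthogonal cases.

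Now consider the second type. If an element of $N_X(\la y\ra)$ is not scalar on $U$, then its eigenspaces on $U$ have dimension at most $e/2$. Hence $z$ is scalar on $U$. Either $U=V$, or $z$ is trivial on $U$ and $X_0$ is $\OO_1(q)$ or $\OO_2^\eta(q)$, whose $p$-elements have order at most $2$. In both cases $x^8$ is scalar, and the proof is complete.
\end{proof}

\begin{rem}\label{rem:ex}
The following examples show where the theorems stop.

\smallskip
(1) The involutions of $\PSL_2(2^f)$ are dominant \cite{BCNS}. So are the elements of order $3$ in $S=\PSU_3(q)$ when $q\equiv1\pmod3$. Indeed, every element of $S$ lies in a Borel subgroup, in a subgroup $(q+1)^2{:}\Sym_3$, or in a subgroup $(q^2-q+1){:}3$. These groups are solvable of order divisible by $3$, and the Sylow $3$-subgroups of $S$ are cyclic.

\smallskip
(2) Let $K$ be a solvable permutation group on $\Omega$. Then $x\in K$ is dominant in $\Alt_5\wr K$ if and only if every subset of $\Omega$ is fixed by a conjugate of $x$. One direction is Lemma \ref{l:local}(1). For the other, note that the conjugates of $\Alt_4$ and $\mathrm D_{10}$ cover $\Alt_5$. So every element of the wreath product is conjugate into one of the solvable groups $(\Alt_4^\Delta\times\mathrm D_{10}^{\Omega\setminus\Delta})K_\Delta$, where $\Delta\subseteq\Omega$ has stabilizer $K_\Delta$.

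The condition holds for a transposition in $\Sym_3$. It also holds for an element of order $3$ in the group $\mathrm{A\Gamma L}_1(8)$ of degree $8$, as noted in \cite{Gluck}. Thus dominant elements of orders $2$ and $3$ can move components.

\smallskip
(3) Let $\bG=\PGL_2$, let $\sigma$ be the $q_0$th power map with $q_0>3$ odd, and let $z=\mathrm{diag}(1,-1)$. Put $F=\sigma^kz$, so that $\bG^F\cong\PGL_2(q_0^k)$. Then $\sigma$ induces an automorphism $x$ of $\bG^F$ with $x^k=z$, and $x$ has order $2k$. By Lemma \ref{l:TU}, every element of $G=\bG^F\la x\ra$ normalizes an $F$-stable Borel subgroup, split torus or nonsplit torus. These form three classes, and their normalizers in $G$ are solvable.

Now $x$ normalizes the upper triangular Borel subgroup and the diagonal torus. It also normalizes the torus fixing the points $\pm1$ of the projective line, which is nonsplit because $F$ swaps these points. So $x$ is dominant in $G$. Taking $k$ to be a power of $2$ gives dominant $2$-elements of arbitrarily large order.

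\smallskip
(4) Let $G=S\wr\la x\ra$, where $x$ is a cycle of prime length $p\ge5$. Every element of prime power order in $G$ is conjugate into a solvable group $Q\wr\la x\ra$, with $Q$ a Sylow subgroup of $S$. Nevertheless $x$ is not dominant, by Theorem \ref{th:main}.
\end{rem}

By example (2), a classification at the primes $2$ and $3$ must involve the way in which $G$ permutes its components. For simple groups the remaining question is more concrete.

\begin{problem}
Determine the dominant $\{2,3\}$-elements of the finite simple groups, and the least possible constant $c$ in Theorem \ref{th:bounded}.
\end{problem}

\end{document}
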